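\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title[The Laurent coefficients for $\SL_2$-invariants]
{A short computation of the Laurent coefficients of the Hilbert series of $\SL_2$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite dimensional complex representation of $\SL_2$. De Carvalho Cayres Pinto, Herbig,
Herden, and Seaton expressed the first four Laurent coefficients at $t=1$ of the Hilbert series of
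$\C[V]^{\SL_2}$ in terms of Schur polynomials. We give a short proof of their theorem. After a rescaling,
the Molien-Weyl integral becomes a sum of integrals over one fixed circle. This sum is an even function
of $\log t$, and its first two terms determine all four coefficients.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}
\label{sec:Intro}

Let $V=\bigoplus_{k=1}^r V_{d_k}$ be a nonzero representation of $\SL_2=\SL_2(\C)$, where $V_d$ is the
space of binary forms of degree $d$ and $1\le d_1\le\cdots\le d_r$. The invariants
$R=\C[V]^{\SL_2}=\bigoplus_{n\ge0}R_n$ form a finitely generated graded algebra. Its \emph{Hilbert series}
$\Hilb_V(t)=\sum_{n\ge0}\dim(R_n)\,t^n$ is therefore a rational function whose pole at $t=1$ has order
$\dim R$, see \cite[Section~1.4]{DerksenKemper}. The degree of this rational function is the
\emph{$a$-invariant} $a(R)$, and the \emph{Laurent coefficients} $\gamma_n$ are defined by
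\[
    \Hilb_V(t)=\sum_{n=0}^\infty\gamma_n\,(1-t)^{n-\dim R}.
\]

For irreducible $V$, the coefficient $\gamma_0$ was found by Hilbert \cite{Hilbert}. Springer
\cite{SpringerBook,Springer} gave two further proofs and an integral representation, and Bedratyuk and
Ilash \cite{BedratyukIlash} obtained analogous results for the covariants of a binary form. The
$a$-invariant was determined by Knop and Littelmann \cite{KnopLittelmann}. Formulas for
$\gamma_0,\ldots,\gamma_3$ that allow $V$ to be reducible are due to de Carvalho Cayres Pinto, Herbig,
Herden, and Seaton \cite[Theorem~1.1]{CHHS}. Their proof perturbs the weights to make all poles of the
Molien-Weyl integrand simple, expands each residue, and removes the resulting singularities by identities
for fourfold sums over the weights. The $a$-invariant and $\gamma_3$ are then deduced from the Gorenstein
property of $R$ and the relations of \cite{HHSGorenstein}. The same approach was later applied to modules
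of covariants and to other groups of rank one \cite{HHSSU2,BHHKSW}.

The purpose of this note is to prove the theorem of \cite{CHHS} more simply, by expanding the integrand
\emph{before} taking residues. Put $t=e^{-h}$. As $h\to0$, the poles gather in clusters of size $h$ around
roots of unity. If we magnify each cluster by $1/h$, its poles no longer depend on $h$. We may then
integrate over a fixed circle and expand under the integral sign, whether or not the poles are simple.
The result is visibly even in $h$. Hence $\gamma_1$, $\gamma_3$, and $a(R)$ come for free, and $\gamma_0$
and $\gamma_2$ need only a second order Taylor expansion of sine and cosine. From invariant theory we use
just the Molien-Weyl formula and the facts in the first paragraph.

Several ingredients are borrowed. Sorting the poles by roots of unity, and the cofactor expansion in
Lemma~\ref{lem:Schur}, are taken from \cite[Sections~4.1 and~5]{CHHS}. Deriving a functional equation from
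a symmetry of the Molien-Weyl integrand is an idea found in Stanley \cite{Stanley}. Expanding a group
integral near the identity as $t\to1$ is familiar from high temperature asymptotics in physics, see
e.g.\ \cite{MeliaPal}.

To state the theorem, let $D=\dim V$. The weights of $V_d$ are $d,d-2,\ldots,-d$. Let
$\bs a=(a_1,\ldots,a_C)$ list the positive weights of $V$ with multiplicity, and let
\[
    P=2(a_1^2+\cdots+a_C^2)
\]
be the sum of the squares of all $D$ weights. Put $\sigma_V=2$ if every $d_k$ is even and $\sigma_V=1$
otherwise. We write $s_\lambda$ for the Schur polynomial of $\lambda$ (see Section~\ref{sec:Schur}). In $N$
variables, we use the following elements of $\Z^N$:
\begin{align*}
    \delta  &=(N-1,N-2,\ldots,1,0),\\
    \rho    &=\delta-(2,1,0,\ldots,0)=(N-3,N-3,N-3,N-4,\ldots,1,0),\\
    \rho'   &=\delta-(2,2,1,0,\ldots,0)=(N-3,N-4,N-4,N-4,N-5,\ldots,1,0).
\end{align*}
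In particular, $\rho=(-1,-1)$ if $N=2$, and $\rho'=(0,-1,-1)$ if $N=3$. The value of $N$ is always the
length of the argument of the Schur polynomial.

\begin{theorem}[{\cite[Theorem~1.1]{CHHS}}]
\label{thrm:Main}
Suppose that $V$ is isomorphic neither to $2V_1$ nor to any $V_d$ with $d\le4$.
\begin{enumerate}[(i)]
\item We have $\dim R=D-3$ and
\[
    \gamma_0=\sigma_V\,\frac{s_\rho(\bs a)}{s_\delta(\bs a)},\qquad
    \gamma_1=\frac{3\gamma_0}{2},\qquad
    \gamma_3=\frac{5(\gamma_2-\gamma_0)}{2}.
\]
Moreover, $a(R)=-(D-3)-2\gamma_1/\gamma_0=-D$.
\item Suppose also that $V$ is none of $V_5$, $V_6$, $V_8$, $V_1+V_2$, $V_1+V_3$, $V_1+V_4$, $2V_2$,
$V_2+V_3$, $V_2+V_4$, $2V_3$, $2V_4$. Then
\begin{equation}
\label{eq:Gamma2}
    \gamma_2=\sigma_V\,\frac{42\,s_\rho(\bs a)+(P-8)\,s_{\rho'}(\bs a)}{24\,s_\delta(\bs a)},
\end{equation}
unless $d_1=1$ and all other $d_k$ are even. In that case, $\gamma_2$ is the right side of
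\eqref{eq:Gamma2} plus $s_\rho(\bs a_1)/\big(4s_\delta(\bs a_1)\big)$, where $\bs a_1$ is the list of
length $C-1$ obtained by deleting the entry $1$ from $\bs a$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:PowerSum}
In the statement of \cite[Theorem~1.1]{CHHS}, our $P$ is written $P_2(\bs a)$. It has to be read as the
power sum of \emph{all} the weights, which is how it is defined and used in \cite[Section~5]{CHHS}. For
example, the invariants of $3V_1$ are freely generated by three determinants, so
$\Hilb_V(t)=(1-t^2)^{-3}$ and $\gamma_2=3/16$. Equation~\eqref{eq:Gamma2} gives $(42+3(P-8))/192$. This
is $3/16$ for $P=6$, whereas the sum $3$ over the positive weights alone would give $9/64$.
\end{remark}

Section~\ref{sec:Back} fixes a normalization of the Hilbert series, and Section~\ref{sec:Local} splits it
into local terms. These are expanded in Section~\ref{sec:Laurent}. In Section~\ref{sec:Schur}, we evaluate
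the resulting integrals and prove Theorem~\ref{thrm:Main}. Appendix~\ref{ap:Exceptions} records what the
same proof gives for the eleven representations excluded in (ii).


\section{Background and Definitions}
\label{sec:Back}

Throughout, $V$ is not isomorphic to $2V_1$ or to any $V_d$ with $d\le4$. In particular, $C\ge2$ and
$a_1+\cdots+a_C\ge3$. The only such $V$ with $C=2$ are $V_1+V_2$ and $2V_2$, so $C\ge3$ in
Theorem~\ref{thrm:Main}(ii).

The weights of $V$ are the $\pm a_j$ together with $D-2C$ zeros. For $0<t<1$, the Molien-Weyl formula
\cite[Section~4.6]{DerksenKemper} thus reads
\[
    \Hilb_V(t)=\frac1\pi\int_0^{2\pi}
    \frac{\sin^2\theta\,d\theta}{(1-t)^{D-2C}\prod_{j=1}^C(1-te^{ia_j\theta})(1-te^{-ia_j\theta})}.
\]
Set $t=e^{-h}$ and $u=2\sinh(h/2)$, so that $1-t=t^{1/2}u$ and
$(1-te^{ia\theta})(1-te^{-ia\theta})=t\,(2\cosh h-2\cos a\theta)$. We will work with the meromorphic function
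\begin{equation}
\label{eq:DefG}
    G(h):=t^{3/2}(1-t)^{D-3}\Hilb_V(t),
\end{equation}
where $t^{3/2}$ means $e^{-3h/2}$. For $h>0$, the Molien-Weyl formula becomes
\begin{equation}
\label{eq:MainInt}
    G(h)=\frac{u^{2C-3}}{\pi}\int_0^{2\pi}f(h,\theta)\,d\theta,
    \qquad
    f(h,\theta):=\frac{\sin^2\theta}{\prod_{j=1}^C(2\cosh h-2\cos a_j\theta)}.
\end{equation}

Fix a positively oriented circle $\Gamma$ in the open upper half-plane that encloses all the points
$i/a_j$. For a sublist $\bs b$ of $\bs a$ and an integer $n\ge0$, let
\[
    J_n(\bs b):=\frac1\pi\oint_\Gamma\frac{x^{2n}\,dx}{\prod_{b\in\bs b}(1+b^2x^2)}.
\]
Products over lists always respect multiplicities. For $\phi\in\R/2\pi\Z$, let $\bs a_\phi$ be the sublist
of those $a_j$ with $e^{ia_j\phi}=1$, and let $m(\phi)$ be the number of remaining entries of $\bs a$.
Finally, let $\Omega$ be the finite set of those $\phi$ for which $\bs a_\phi$ is not empty. Note that
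$\Omega=-\Omega$.


\section{Localization of the Hilbert Series}
\label{sec:Local}

For $\phi\in\Omega$ and small complex $h\ne0$, define
\begin{equation}
\label{eq:DefGPhi}
    G_\phi(h):=\frac{h\,u^{2C-3}}{\pi}\oint_\Gamma f(h,\phi+hx)\,dx.
\end{equation}

\begin{proposition}
\label{prop:Local}
For small $h>0$, we have $G(h)=\sum_{\phi\in\Omega}G_\phi(h)$.
\end{proposition}
\begin{proof}
The function $f(h,\cdot)$ is meromorphic on the cylinder $\C/2\pi\Z$. It tends to zero uniformly as
$\operatorname{Im}\theta\to+\infty$, because $a_1+\cdots+a_C>2$. So the integral in \eqref{eq:MainInt} is
$2\pi i$ times the sum of the residues in the upper half of the cylinder. Since $\cos a\theta=\cosh h$
exactly when $a\theta\in\pm ih+2\pi\Z$, the poles there are among the points $\phi+ih/a$ with
$\phi\in\Omega$ and $a\in\bs a_\phi$. For small $h$, the circles $\phi+h\Gamma$ bound disjoint discs in the
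upper half of the cylinder, and these discs contain all such points. Hence the integral is the sum of the
integrals over these circles. Now substitute $\theta=\phi+hx$.
\end{proof}


\section{The Laurent Expansion}
\label{sec:Laurent}

\subsection{Discussion of Cases}

The order of vanishing of $G_\phi$ at $h=0$ will be controlled by $m(\phi)$, so we first estimate this
number. Clearly $m(0)=0$, and $m(\pi)$ is the number of odd positive weights. Thus $m(\pi)=0$ if all $d_k$
are even, $m(\pi)=1$ if $d_1=1$ and all other $d_k$ are even, and $m(\pi)\ge2$ otherwise. In the first two
cases $\pi\in\Omega$, since $C\ge2$.

\begin{lemma}
\label{lem:Cases}
If $\phi\ne0,\pi$, then $m(\phi)\ge2$. Under the hypothesis of Theorem~\ref{thrm:Main}(ii), $m(\phi)\ge3$.
\end{lemma}
\begin{proof}
Let $\zeta=e^{i\phi}$, so that $\zeta^2\ne1$. The $\lceil d/2\rceil$ positive weights $a$ of $V_d$ start at
$1$ or $2$ and increase in steps of $2$. We have $\zeta^a\ne1$ for the first of them, and for at least one
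of any two consecutive ones. Therefore
\[
    m(\phi)\ge\sum_{k=1}^r\lceil d_k/4\rceil.
\]
The right side equals $1$ only for $V_d$ with $d\le4$. It equals $2$ only for $V_5,\ldots,V_8$ and for
$V_d+V_{d'}$ with $d,d'\le4$, and of these, Theorem~\ref{thrm:Main}(ii) admits just $V_7$ and $V_3+V_4$.
Their positive weights are $1,3,5,7$ and $1,2,3,4$. In both cases $\zeta^a=1$ for at most one of the four.
\end{proof}

\subsection{The Local Terms}

Let $K_\phi:=\prod_{a\notin\bs a_\phi}(2-2\cos a\phi)>0$, the product being over the $m(\phi)$ entries of
$\bs a$ outside $\bs a_\phi$.

\begin{proposition}
\label{prop:Expand}
For $\phi\in\Omega$, the function $G_\phi$ extends holomorphically to $h=0$. With $m=m(\phi)$, we have
\begin{align}
\label{eq:G0}
    G_0(h)&=J_1(\bs a)+\Big(\frac{P-8}{24}J_2(\bs a)-\frac18J_1(\bs a)\Big)h^2+O(h^4),\\
\label{eq:GPi}
    G_\phi(h)&=4^{-m}J_1(\bs a_\pi)\,h^{2m}+O(h^{2m+1})&&\text{if }\phi=\pi,\\
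\label{eq:GOther}
    G_\phi(h)&=K_\phi^{-1}\sin^2\phi\;J_0(\bs a_\phi)\,h^{2m-2}+O(h^{2m-1})&&\text{if }\phi\ne0,\pi.
\end{align}
If all $d_k$ are even, then $G_\pi=G_0$. The function $G$ is holomorphic at $0$ and even.
\end{proposition}
\begin{proof}
All estimates are uniform for $x\in\Gamma$. Since $u^2=2\cosh h-2=h^2(1+h^2/12+O(h^4))$, the factor of the
denominator of $f(h,\phi+hx)$ that belongs to $a\in\bs a_\phi$ is
\begin{align*}
    2\cosh h-2\cos(ahx)&=(1+a^2x^2)h^2+\frac{1-a^4x^4}{12}h^4+O(h^6)\\
    &=u^2(1+a^2x^2)\Big(1-\frac{a^2x^2}{12}h^2+O(h^4)\Big).
\end{align*}
The factor that belongs to $a\notin\bs a_\phi$ is $2-2\cos a\phi+O(h)$. Hence
\begin{equation}
\label{eq:Rescaled}
    G_\phi(h)=\frac1\pi\oint_\Gamma\frac{h\,u^{2m-3}\sin^2(\phi+hx)}{U_\phi(h,x)}\,
        \frac{dx}{\prod_{a\in\bs a_\phi}(1+a^2x^2)},
\end{equation}
where $U_\phi$ is holomorphic near $\{0\}\times\Gamma$ and $U_\phi(0,x)=K_\phi$. The numerator is also
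holomorphic at $h=0$, because $\sin^2(\phi+hx)=\sin^2(hx)$ if $\phi=0,\pi$, and $m\ge2$ otherwise. So
$G_\phi$ is holomorphic at $0$, and we may expand under the integral sign. The leading terms give
\eqref{eq:GPi} and \eqref{eq:GOther}. For $\phi=0$ we have $m=0$ and
\[
    \frac{h\sin^2(hx)}{u^3}=x^2\Big(1-\Big(\frac{x^2}{3}+\frac18\Big)h^2+O(h^4)\Big),
    \qquad
    U_0=1-\frac{Px^2}{24}h^2+O(h^4),
\]
which gives \eqref{eq:G0}. If all $d_k$ are even, then $f$ has period $\pi$ in $\theta$, so $G_\pi=G_0$.

By Proposition~\ref{prop:Local} and the identity theorem, $G=\sum_{\phi\in\Omega}G_\phi$ near $0$. Now
$h\,u^{2C-3}$ is even in $h$, and $f(-h,-\theta)=f(h,\theta)$. Thus \eqref{eq:DefGPhi} shows that
$G_{-\phi}(-h)=G_\phi(h)$, and $G$ is even.
\end{proof}


\section{The Laurent Coefficients in Terms of Schur Polynomials}
\label{sec:Schur}

For $\bs b=(b_1,\ldots,b_N)$ and $\lambda\in\Z^N$, write $A_\lambda=\det(b_j^{\lambda_k})$. The Schur
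polynomial of a non-increasing $\lambda$ is $s_\lambda(\bs b)=A_{\lambda+\delta}/A_\delta$. It is a Laurent
polynomial if $\lambda$ has negative entries. Since $A_{2\delta}=\prod_{j<k}(b_j^2-b_k^2)$, we have
$s_\delta(\bs b)=\prod_{j<k}(b_j+b_k)$.

\begin{lemma}
\label{lem:Schur}
Let $\bs b$ be a sublist of $\bs a$ of length $N$. If $N\ge2$, then
$J_1(\bs b)=s_\rho(\bs b)/s_\delta(\bs b)>0$. If $N\ge3$, then $J_2(\bs b)=s_{\rho'}(\bs b)/s_\delta(\bs b)$.
\end{lemma}
\begin{proof}
Both sides of each identity are defined and continuous for real vectors near $\bs b$, so it suffices to
treat distinct $b_j$. Summing the residues at $x=i/b_j$, and recognizing the cofactor expansion of a
determinant along its first column, we find
\[
    J_n(\bs b)=(-1)^n\sum_{j=1}^N\frac{b_j^{2N-3-2n}}{\prod_{k\ne j}(b_j^2-b_k^2)}
    =(-1)^n\,\frac{A_{(2N-3-2n,\,2N-4,\,2N-6,\ldots,2,0)}}{A_{2\delta}}.
\]
Moving the first column $n$ places to the right absorbs the sign. The exponents become
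$2\delta-(2,1,0,\ldots,0)=\rho+\delta$ for $n=1$, and $2\delta-(2,2,1,0,\ldots,0)=\rho'+\delta$ for $n=2$.
This proves both identities. For $N\ge2$, the integrand of $J_1(\bs b)$ is $O(|x|^{-2})$ at infinity, so
$\Gamma$ may be replaced by the real line. There the integrand is positive for $x\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:Main}]
By Proposition~\ref{prop:Expand}, we can write $G(h)=g_0+g_2h^2+O(h^4)$. By the same proposition and
Lemma~\ref{lem:Cases}, the only terms that contribute to $g_0$ are $G_0$ and, if all $d_k$ are even,
$G_\pi=G_0$. So $g_0=\sigma_VJ_1(\bs a)=\sigma_Vs_\rho(\bs a)/s_\delta(\bs a)>0$ by Lemma~\ref{lem:Schur}.
By \eqref{eq:DefG}, the pole of $\Hilb_V$ at $t=1$ has order exactly $D-3$, that is, $\dim R=D-3$.

Put $\varepsilon=1-t$. Then $h^2=\varepsilon^2+\varepsilon^3+O(\varepsilon^4)$, and \eqref{eq:DefG} gives
\[
    \sum_{n\ge0}\gamma_n\varepsilon^n=t^{-3/2}G(h)
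    =\Big(1+\frac32\varepsilon+\frac{15}{8}\varepsilon^2+\frac{35}{16}\varepsilon^3\Big)
        \big(g_0+g_2\varepsilon^2+g_2\varepsilon^3\big)+O(\varepsilon^4).
\]
Therefore
\begin{equation}
\label{eq:Gammas}
    \gamma_0=g_0,\quad\gamma_1=\frac32g_0,\quad\gamma_2=\frac{15}{8}g_0+g_2,\quad
    \gamma_3=\frac{35}{16}g_0+\frac52g_2=\frac52(\gamma_2-\gamma_0).
\end{equation}
By \eqref{eq:DefG}, the evenness of $G$ says that $\Hilb_V(1/t)=(-1)^{D-3}t^D\Hilb_V(t)$. Since
$\Hilb_V(0)=1$, the rational function $\Hilb_V$ has degree $-D$, which equals
$-(D-3)-2\gamma_1/\gamma_0$. This proves (i).

Under the hypothesis of (ii), the terms with $\phi\ne0,\pi$ are $O(h^4)$ by Lemma~\ref{lem:Cases} and
\eqref{eq:GOther}. So is the term with $\phi=\pi$ if $m(\pi)\ge2$. Hence, if $m(\pi)\ne1$, then
$G=\sigma_VG_0+O(h^4)$, and \eqref{eq:G0} and \eqref{eq:Gammas} yield
\[
    \gamma_2=\sigma_V\,\frac{42J_1(\bs a)+(P-8)J_2(\bs a)}{24}.
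\]
If $m(\pi)=1$, that is, if $d_1=1$ and all other $d_k$ are even, then $\bs a_\pi=\bs a_1$ and
\eqref{eq:GPi} adds $J_1(\bs a_1)/4$ to this value. As $C\ge3$, Lemma~\ref{lem:Schur} applies to each of
these integrals and gives (ii).
\end{proof}


\appendix

\section{Exceptional Cases}
\label{ap:Exceptions}

The proof also gives $\gamma_2$ for the eleven representations excluded in Theorem~\ref{thrm:Main}(ii),
which are tabulated individually in \cite[Appendix~A]{CHHS}. We only have to keep the terms
\eqref{eq:GOther} with $m(\phi)=2$. For every $V$ as in Theorem~\ref{thrm:Main}(i), we obtain
\[
    \gamma_2=\sigma_V\,\frac{42J_1(\bs a)+(P-8)J_2(\bs a)}{24}+\frac{\eta}{4}J_1(\bs a_\pi)
    +\sum_{\substack{\phi\in\Omega\smallsetminus\{0,\pi\}\\ m(\phi)=2}}
        \frac{\sin^2\phi}{K_\phi}\,J_0(\bs a_\phi),
\]
where $\eta=1$ if $m(\pi)=1$ and $\eta=0$ otherwise. For example, $V_5$ has $\bs a=(1,3,5)$, $P=70$,
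$J_1(\bs a)=1/192$, and $J_2(\bs a)=1/320$, so the first term is $11/640$. The elements of $\Omega$ of order
$3$ contribute $1/18$ in total, and those of order $5$ contribute $1/10$. The sum is $199/1152$, in
agreement with the value in \cite{CHHS}.


\end{document}
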